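\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\tM}{\widetilde M}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A wider topological gap for the $\pi_2$-systole of positive scalar curvature 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed orientable 3-manifold with $\pi_2(M)\ne0$ that is not covered by $S^2\times S^1$. Kai Xu showed that every metric on $M$ with scalar curvature at least 1 has $\pi_2$-systole at most $c_X\approx5.44\pi$, and left open whether this constant is sharp. We prove that it is not: the bound holds with $c_X-\eps_0$, where $\eps_0>0$ depends neither on $M$ nor on the metric. The proof compares three weak inverse mean curvature flows. It is by contradiction and gives no numerical value for $\eps_0$.
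\end{abstract}

\section{Introduction}

\noindent\textbf{1.1. The main result.} All 3-manifolds in this paper are connected and oriented. For a closed Riemannian 3-manifold $(M,g)$ with $\pi_2(M)\neq0$, the \textit{$\pi_2$-systole} $\sys\pi_2(M,g)$ is the least area of a homotopically nontrivial immersed sphere. Writing $R_g$ for the scalar curvature, Bray, Brendle and Neves \cite{BBN} proved that $\sys\pi_2(M,g)\cdot\min R_g\leq8\pi$, with equality only for quotients of the round cylinder. Xu \cite{Xu} discovered a gap below this value: if $M$ is not covered by $S^2\times S^1$, then
\begin{equation}\label{eq:Xu}
\sys\pi_2(M,g)\cdot\min_MR_g\leq c_X:=24\pi\cdot\frac{2-\sqrt2}{4-\sqrt2}\approx5.44\pi.
\end{equation}
The sharpness of $c_X$ is one of the questions raised in \cite[\S1.3]{Xu}.

In the opposite direction, He and Li \cite{HL} recently constructed metrics on connected sums of copies of $S^2\times S^1$ for which the left side of \eqref{eq:Xu} exceeds $4\pi$. They also proved upper bounds for a relative systole of capillary prisms. For related inequalities on open manifolds see Zhu \cite{Zhu}, and for stable 2-systoles in higher dimensions see \cite{CHZ,Stryker}. To our knowledge, \eqref{eq:Xu} has remained the best upper bound in its setting. We lower it.

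\begin{theorem}\label{thm:main}
There is a universal constant $\eps_0>0$ with the following property. If $M$ is a closed 3-manifold with $\pi_2(M)\ne0$ that is not covered by $S^2\times S^1$, then every metric $g$ on $M$ satisfies
\[\sys\pi_2(M,g)\cdot\min_MR_g\leq c_X-\eps_0.\]
\end{theorem}

The content of the theorem is the uniformity of $\eps_0$. No bound on volume, diameter or sectional curvature is assumed, so almost extremal metrics need not converge, and excluding equality in \eqref{eq:Xu} would not be enough. The local form of Xu's inequality \cite[Theorem 1.2]{Xu} improves as well.

\begin{theorem}\label{thm:local}
Let $\Omega$ be $S^3$ minus $\ell\geq3$ balls, with a metric for which the boundary spheres are stable minimal surfaces. Assume that no embedded stable minimal surface in the interior is nonzero in $H_2(\Omega,\mathbb Z)$. Then the least area $a_0$ of a boundary sphere satisfies
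\[a_0\cdot\min_\Omega R\leq c_X-\eps_0.\]
If $\ell\geq4$, then also $a_0\cdot\min_\Omega R\leq24\pi/(4+\sqrt3)\approx4.19\pi$.
\end{theorem}

\vspace{6pt}
\noindent\textbf{1.2. Proof by three inverse mean curvature flows.} Normalize $\min R=2$ and put $A=c_X/2$. Xu runs the weak inverse mean curvature flow (IMCF) of Huisken and Ilmanen \cite{HI} from a systolic sphere in the universal cover. The flow stays connected until its area has doubled, and Geroch monotonicity on this time interval gives \eqref{eq:Xu}. The model for equality is the Schwarzschild--de Sitter band whose horizons have areas $A$ and $2A$.

If \eqref{eq:Xu} is almost an equality, there is a region bounded by three minimizing spheres of area close to $A$. Each of the three flows entering this region is then almost extremal. We show in three steps that this is impossible.

1. We replace the three outer parts of the manifold by cylinders with $R\geq2+c$. They are attached along uniformly stable spheres of small constant mean curvature. An almost extremal flow can then barely enter the ends.

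2. After a small conformal change, the middle region has first Dirichlet eigenvalue at least $1-o(1)$, in a weighted sense. Otherwise shrinking it would raise the scalar curvature at almost no cost in area.

3. The static potential of the model is a Dirichlet eigenfunction with eigenvalue 1. Transplanting it along the three flows gives three almost minimizers of the same Rayleigh quotient. It follows that three flux vectors are almost collinear and have almost zero sum. The nonzero ones have lengths between $1/2A$ and $1/A$, and this leads to a contradiction.

Several ingredients are borrowed. The use of the IMCF up to the doubling time, and the attachment of warped cylinders, come from \cite{Xu}. The uniform geometry of stable spheres comes from \cite{Xu2}. Step 1 draws on Bray's use of constant mean curvature surfaces with the Hawking mass \cite{BrayThesis}, on the idea of an outermost trapped region \cite{AM}, and on conformal correction near a corner as in Miao \cite{Miao}. Step 2 is motivated by Bray's conformal flow \cite{Bray}, and transplanting test functions along the IMCF goes back to Bray and Neves \cite{BN}.

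\vspace{9pt}
\noindent\textbf{1.3. Further questions.} By Theorem \ref{thm:main} and \cite{HL}, the best constant in \eqref{eq:Xu} lies strictly between $4\pi$ and $c_X$. We do not determine it, and we do not compute $\eps_0$. Theorem \ref{thm:local} suggests that the three-holed sphere is the case to study. Whether an extremal metric exists there remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout,
\[A=\frac{c_X}2\approx2.72\pi,\qquad m(a)=\sqrt a\,\Big(16\pi-\frac43a\Big).\]
Thus $m'(a)=(8\pi-2a)/\sqrt a$ and $m(2A)=m(A)$. The letters $\Lambda,c$ denote positive universal constants that may change from line to line, and $|\cdot|$ denotes volume, area or length. Sets of finite perimeter are identified with their points of density one; see \cite{Maggi} for their basic theory. The perimeter $P$ satisfies
\begin{equation}\label{eq:submod}
\begin{aligned}
P(E\cap F)+P(E\cup F)&\leq P(E)+P(F),\\
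P(E\setminus F)+P(F\setminus E)&\leq P(E)+P(F).
\end{aligned}
\end{equation}
We measure the size of a bounded set $Y$ by the monotone and subadditive quantity
\[\cF(Y)=\inf\big\{|Y\setminus B|+P(B):\ B\text{ bounded}\big\}.\]

\begin{defn}
A half-cylinder is $S^2\times[0,\infty)$ with a metric $\gamma+\varphi^2ds^2$, where $\gamma$ is a metric and $\varphi$ a positive function on $S^2$. A tripod is a complete simply connected 3-manifold $N$ that consists of three half-cylinders outside a compact set.

A set has type $i$ if it differs from the $i$-th half-cylinder by a bounded set. Let $A_i$ be the infimum of the perimeters of sets of type $i$, and put
\[A_0=\min\{A_1,A_2,A_3\},\qquad\delta(N)=\sum_{i=1}^3|A_i-A|+\big(2-\inf_NR\big)_+.\]
A sequence of tripods $N_k$ is critical if $\delta(N_k)\to0$.
\end{defn}

Our goal is to show that no critical sequence exists. We suppress the index $k$, discard finitely many terms when convenient, and take all limits and $o(1)$ terms as $k\to\infty$.

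A set $E$ of type $i$ is \textit{outward minimizing} if $P(E)\leq P(F)$ for all $F\supset E$ of type $i$. We use four elementary facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item On a half-cylinder $Z$ the unit field $\p_s/\varphi$ is divergence free. So the perimeter of a set of type $i$ does not increase when we add $Z$ to it (if $Z$ is the $i$-th end) or remove $Z$ from it (otherwise). Hence $A_i$ is attained by a smooth \textit{minimizer}. Likewise every set of type $i$ has a \textit{hull}, that is, a superset of type $i$ with least perimeter.

\item A closed connected $C^1$ surface separates $N$. If both sides are unbounded, one of them has some type $i$, so the area is at least $A_0$. Hence a connected outward minimizing set with $C^1$ boundary and perimeter less than $2A_0$ has connected boundary. Similarly, if $A_i<2A_0$, a minimizer of type $i$ and its boundary are connected.

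\item If $E$ is outward minimizing and $B$ is bounded, then comparison with $E\cup B$ gives $|\p^*E\cap B|\leq P(B)$. Consequently $P(B\setminus E)\leq2P(B)$.

\item Let $E$ have type $i$, let $B$ be bounded, and let $w:N\to[0,1]$ be Lipschitz and zero far out in the $i$-th end. Then
\[\int_{\p^*E}w\leq P(E)-A_i+P(B)+\int_{E\setminus B}|\D w|.\]
Indeed, $E\setminus(B\cup\{w>t\})$ has type $i$. So for almost every $t\in(0,1)$,
\[A_i\leq|\p^*E\cap\{w\leq t\}|+P(B)+|(E\setminus B)\cap\{w=t\}|,\]
and we integrate in $t$.
\end{enumerate}

The next lemma is Xu's argument, adapted to tripods.

\begin{lemma}\label{lem:flow}
Let $E_0$ be a connected smooth open set of type $i$ whose hull has perimeter $a<2A_0$. Put $a_t=ae^t$ and $T=\log(2A_0/a)$. There is a Lipschitz function $u:N\to[0,T]$, equal to $0$ on $E_0$ and to $T$ far out in the other two ends, with the following properties.

(1) For $0<t<T$ the set $\{u<t\}$ is outward minimizing, and its boundary $\Sigma_t$ is a connected $C^{1,\alpha}$ surface of area $a_t$.

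(2) For almost every $t\in(0,T)$,
\[\sqrt{a_t}\int_{\Sigma_t}|\D u|^2+\int_0^t\sqrt{a_s}\int_{\Sigma_s}(R-2)\,ds\leq\sqrt a\int_{\p E_0}H^2+m(a_t)-m(a).\]

(3) If $\xi$ is Lipschitz and vanishes on $\{u=0\}\cup\{u=T\}$, then
\[\Big|\int_{\{\D u\ne0\}}e^{-u}\frac{\D u}{|\D u|}\cdot\D\xi\Big|\leq\int_{\{\D u=0\}}|\D\xi|.\]
\end{lemma}

\begin{proof}
Cap off the $i$-th end inside $E_0$. In the other ends, enlarge the metric on $\{s\geq s_0\}$ so that it is Euclidean near infinity. By \cite[Theorem 3.1]{HI} there is a proper weak IMCF $u$ starting from $E_0$. For large $s_0$ its sublevel sets are connected and outward minimizing, with $C^{1,\alpha}$ boundaries of area $a_t$ \cite[1.3, 1.4, 1.6, 4.2]{HI}. The metric was only enlarged, so (F2) shows that $\Sigma_t$ is connected for $t<T$.

Such a surface avoids $E_0$ and cannot lie in one of the other two half-cylinders. It therefore meets a fixed compact set. On $\{s\leq s_0-1\}$, the gradient estimate of \cite[Theorem 3.1]{HI} and the resulting lower density bound for $\Sigma_t$ do not depend on $s_0$. So the surfaces $\Sigma_t$, $t<T$, stay in a compact set independent of $s_0$. Take $s_0$ large and truncate $u$ at $0$ and $T$. With (F1), this gives (1).

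Let $y(t)=\int_{\Sigma_t}H^2$, where $\Sigma_0=\p E_0$. The growth formula \cite[5.7]{HI}, the Gauss equation and $\chi(\Sigma_t)\leq2$ give
\[y(t_2)\leq y(t_1)+\int_{t_1}^{t_2}\Big(8\pi-\int_{\Sigma_t}R-\frac{y(t)}2\Big)dt\qquad(0\leq t_1<t_2<T).\]
Also $H=|\D u|$ on almost every $\Sigma_t$. The integrating factor $\sqrt{a_t}$ yields (2), because $\frac d{dt}m(a_t)=\sqrt{a_t}(8\pi-2a_t)$.

By definition, $u$ minimizes $v\mapsto\int|\D v|+v|\D u|$ under compactly supported changes. Testing with $v=u\pm\eps e^{-u}\xi$ and letting $\eps\to0$ proves (3) for $\xi$ supported in $\{0<u<T\}$. The general case follows by truncation.
\end{proof}

In a critical sequence, \textit{the flows} $u_1,u_2,u_3$ are those given by Lemma \ref{lem:flow} when $E_0$ is a minimizer of type $1,2,3$. Their final times satisfy $T_i\leq\log2$ and $T_i\to\log2$. Put
\[W(t)=\frac{m(Ae^t)-m(A)}{\sqrt{Ae^t}}.\]
Then, uniformly for almost all $t\in(0,T_i)$,
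\begin{equation}\label{eq:levels}
|\Sigma_t|=Ae^t+o(1),\qquad\int_{\Sigma_t}|\D u_i|^2\leq W(t)+o(1).
\end{equation}
By the coarea formula, and by letting $t\to T_i$ in (2),
\begin{equation}\label{eq:excess}
\int_N\big(|\D u_i|+|\D u_i|^3\big)\leq\Lambda,\qquad\int_N(R-2)_+|\D u_i|\leq\Lambda\,\delta(N).
\end{equation}
H\"older's inequality on $Y\setminus B$ and (F3) on $B$ give
\begin{equation}\label{eq:flat}
\int_Y|\D u_i|\leq\Lambda\big(\cF(Y)+\cF(Y)^{2/3}\big).
\end{equation}

We also need uniform control of the cylinders to be attached. Let $(\Sigma,\gamma)$ be a sphere with Gauss curvature $K$. Let $\lambda=\lambda(\Sigma)$ be the first eigenvalue of $-\Delta+K$, with eigenfunction $\varphi>0$. The \textit{half-cylinder over $\Sigma$} has metric $\gamma+\varphi^2ds^2$, scalar curvature $2\lambda$ and totally geodesic boundary. If $\lambda>0$, then by \cite[Theorems 1.2 and 1.4]{Xu2} all domains $U\subset\Sigma$ satisfy
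\begin{equation}\label{eq:Xu2}
|\p U|^2\geq\frac{|\Sigma|}{16\diam(\Sigma)^2}\min\{|U|,|\Sigma\setminus U|\},\qquad\text{and}\quad\diam(\Sigma)\leq\frac{2\pi}{\sqrt{3\lambda}}.
\end{equation}

\begin{lemma}\label{lem:cyl}
Suppose $2\pi\leq|\Sigma|\leq4\pi$ and $\lambda(\Sigma)\geq\frac12$, and let $Z$ be the half-cylinder over $\Sigma$. Then:

(1) $\int_\Sigma\varphi^2\leq\Lambda\big(\int_\Sigma\varphi\big)^2$;

(2) every bounded $Y\subset Z$ has perimeter at least $c\min\{|Y|^{2/3},1\}$ in the interior of $Z$;

(3) $\|h\|_{L^4(\p Z)}\leq\Lambda\|h\|_{H^1(Z)}$ for all $h\in H^1(Z)$.
\end{lemma}

\begin{proof}
Normalize $\int\log\varphi=0$, so that $\int\varphi\geq|\Sigma|$ and $\int\varphi^2\geq|\Sigma|$. The eigenvalue equation gives $\int|\D\log\varphi|^2=4\pi-\lambda|\Sigma|$. By \eqref{eq:Xu2}, the Trudinger and Morrey inequalities hold on $\Sigma$ with universal constants. The first gives $\int(\varphi^4+\varphi^{-4})\leq\Lambda$, which proves (1).

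As in \cite[\S4]{Xu2}, consider $\gamma'=\varphi^2\gamma$. Its curvature is $\varphi^{-2}(\lambda+|\D\log\varphi|^2)>0$. Its distance functions have $\gamma$-gradient at most $\varphi$, so $\diam(\gamma')\leq\Lambda$ by Morrey's inequality. If $|U|\leq\pi$, then
\[\int_{\Sigma\setminus U}\varphi^2\geq\pi^2\Big(\int_\Sigma\varphi^{-2}\Big)^{-1}\geq c\int_U\varphi^2.\]
So \eqref{eq:Xu2} for $\gamma'$ gives
\[\int_{\p U}\varphi\geq c\Big(\int_U\varphi^2\Big)^{1/2}\geq c\,|U|^{-1/2}\int_U\varphi.\]
Let $Y$ have interior perimeter $p\leq\pi$. Its slices $Y_s$ have area at most $p$, since projection to $\Sigma$ does not increase area. Thus $p\geq\int ds\int_{\p Y_s}\varphi\geq c\,p^{-1/2}|Y|$, which proves (2).

By the coarea formula, (2) implies $\|h\|_{L^{3/2}}\leq\Lambda\|h\|_{W^{1,1}}$, and hence $\|h\|_{L^6}\leq\Lambda\|h\|_{H^1}$. Then $\int_{\p Z}h^4\leq\int_Z|\D h^4|\leq4\|h\|_{L^6}^3\|\D h\|_{L^2}$ gives (3).
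\end{proof}

\begin{lemma}\label{lem:glue}
Let $Y$ be a 3-manifold with $R\geq0$ that is compact or has finitely many half-cylindrical ends. Suppose $\p Y$ consists of at most three spheres as in Lemma \ref{lem:cyl}, with mean curvature at most $\tau$ for the normal $\nu$ pointing into $Y$. Let $\lambda_*$ be the least of their eigenvalues. Attach the half-cylinders over these spheres, and call the resulting Lipschitz metric $g'$.

If $0<\tau\leq c$, there is a smooth metric $\hat g$, equal to $g'$ outside a compact set, with
\[(1-\tau)g'\leq\hat g\leq(1+\Lambda\tau)g',\qquad R_{\hat g}\geq\min\{R_{g'},2\lambda_*\}-\Lambda\tau.\]
\end{lemma}

\begin{proof}
Let $v\in H^1$ solve $\int(\D v\cdot\D\xi+v\xi)=\int_{\p Y}\xi$ for all $\xi\in H^1$. Then $v\geq0$, $v$ is smooth up to $\p Y$ from each side, and $v$ tends to zero at infinity with all its derivatives.

We bound $v$ by Stampacchia's method. Put $\alpha(t)=|\p Y\cap\{v>t\}|$. Testing with $(v-t)_+$ and using Lemma \ref{lem:cyl}(3) gives $\|(v-t)_+\|_{H^1}\leq\Lambda\alpha(t)^{3/4}$. Hence $(t'-t)^4\alpha(t')\leq\Lambda\alpha(t)^3$ for $t'>t\geq0$. Since $\alpha\leq12\pi$, iteration shows that $\alpha$ vanishes at a universal level. So $v\leq\Lambda$.

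Let $\phi=1+\tau v\leq2$. Away from $\p Y$ the metric $\phi^4g'$ has scalar curvature $\phi^{-5}(R_{g'}\phi-8\tau v)$. The derivative $\p_\nu v$ drops by 1 on passing from a cylinder into $Y$. So the new mean curvature of $\p Y$ on the cylinder side exceeds that on the side of $Y$ by at least $\phi^{-2}(4\tau/\phi-\tau)>0$. By \cite[Theorem 5]{BMN}, such a corner can be smoothed in a thin collar, with arbitrarily small $C^0$ change, and with scalar curvature at least the smaller of the two one-sided values up to an arbitrarily small error. (For the $C^0$ statement see the proof of Theorem 1.2 in \cite{Xu}.) Finally, cut off $v$ very far out.
\end{proof}

\section{Two modifications of a critical sequence}\label{sec:modify}

We first find the spheres along which the ends will be replaced. Mean curvature is taken for the outward normal.

\begin{lemma}\label{lem:cmc}
There is $\sigma_0>0$ such that the following holds. Let $N$ be a tripod with $\delta(N)\leq y^2$, where $0<2y\leq\sigma_0$, and fix $i$. Then there is a smooth outward minimizing open set $G$ of type $i$ such that:

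(1) $\p G$ is a sphere with $0<H<2y$, $|\p G|\leq A+\Lambda y^2$ and $\lambda(\p G)\geq1+c$;

(2) if $2y\leq\sigma\leq\sigma_0$ and $E$ has type $i$ with $P(E)\leq A+\sigma^2$, then $\cF(E\setminus G)\leq\Lambda\sigma$.
\end{lemma}

\begin{proof}
Fix a minimizer $O$ of type $i$. Call a set $E$ of type $i$ \textit{$\tau$-minimizing} if
\begin{equation}\label{eq:taumin}
P(E)\leq P(F)+\tau|E\setminus F|
\end{equation}
for all $F$ of type $i$. Call it \textit{$\tau$-inner} if this holds for all such $F\subset E$. A $\tau$-minimizing set is outward minimizing and is an almost minimizer of perimeter. So its boundary is $C^{1,\alpha}$, has weak mean curvature $|H|\leq\tau$, and is of class $W^{2,2}$.

Let $\cG_\tau$ be the family of connected $\tau$-minimizing sets $E\supset O$ with $P(E)\leq\frac72\pi$. It contains $O$. By (F2) its members have connected boundaries. These meet a fixed compact set, as in Lemma \ref{lem:flow}. The density estimates and $C^1$ compactness for almost minimizers therefore give a member $G_\tau$ that maximizes $|G_\tau\setminus O|$.

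\vspace{6pt}
\noindent\textbf{Claim 1.} If $\sigma_0$ is small and $y\leq\tau\leq\sigma_0$, then $P(G_\tau)\leq A_i+\Lambda\tau^2<3\pi$.

\vspace{3pt}
Approximate $G_\tau$ from outside, in $C^1$ and $W^{2,2}$, by smooth sets $E_0$. The perimeters of their hulls tend to $P(G_\tau)$. Letting $t\to T$ in Lemma \ref{lem:flow}(2) gives
\[m(P(G_\tau))\leq m(2A_0)+\Lambda\tau^2\leq m(A_i)+\Lambda\tau^2.\]
The claim follows since $m'\geq c$ on $[2\pi,\frac72\pi]$.

\vspace{6pt}
\noindent\textbf{Claim 2.} Let $y\leq\tau\leq\sigma_0$, and let $D'\supset G_\tau$ be outward minimizing with $P(D')\leq\frac72\pi$. There is a bounded set $B$, at positive distance from $G_\tau$, such that every $\tau$-inner subset of $D'$ lies in $G_\tau\cup B$, and every $D\subset D'$ of type $i$ satisfies
\begin{equation}\label{eq:key}
P(D\cap B)+\tau|D\setminus(G_\tau\cup B)|\leq P(D)-P(D\cap G_\tau).
\end{equation}

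Minimize $J(F)=P(F)+\tau|D'\setminus F|$ among subsets of $D'$ of type $i$. Adding $O$ does not increase $J$, so minimizers exist. Choose a minimizer $F$ with $|D'\setminus F|$ least. If $E\subset D'$ is $\tau$-inner, then \eqref{eq:submod} gives $J(F\cup E)\leq J(F)$, so $E\subset F$. In particular $G_\tau\subset F$.

For any $F'$ of type $i$ we have $P(F'\cap D')\leq P(F')$. Thus $J(F)\leq J(F'\cap D')$ shows that $F$ is $\tau$-minimizing. Write $F=F_0\sqcup B$, where $F_0$ is the component containing $G_\tau$. Comparing $F$ with $F'\cup B$ shows that $F_0$ is $\tau$-minimizing too. Since $P(F_0)\leq P(D')$, we get $F_0\in\cG_\tau$, and hence $F_0=G_\tau$. Finally, $J(F)\leq J(F\cup D)$ and \eqref{eq:submod} give $P(D\cap F)+\tau|D\setminus F|\leq P(D)$. This is \eqref{eq:key}, and the claim is proved.

\vspace{6pt}
Any $D$ of type $i$ with $P(D)\leq3\pi$ lies in such a set $D'$. Indeed, the hull of $D\cup G_\tau$ has perimeter at most $6\pi-A_i<\frac72\pi$. This has three consequences.

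(a) A connected $\tau$-inner open set $D\supset O$ with $P(D)\leq3\pi$ lies in $G_\tau$. So $G_\tau$ increases with $\tau$, and $p(\tau):=P(G_\tau)$ is nondecreasing.

(b) Taking $D'$ to contain a neighborhood of $\overline{G_\tau}$, inequalities \eqref{eq:taumin} and \eqref{eq:key} show that $G_\tau$ locally minimizes perimeter minus $\tau$ times volume. So $\p G_\tau$ is smooth with $H=\tau$.

(c) If $D$ has type $i$ and $P(D)\leq3\pi$, then $\cF(D\setminus G_\tau)\leq(P(D)-A_i)/\tau$.

By Claim 1 there is $\tau\in(y,2y)$ at which $p$ is differentiable and $p'(\tau)\leq\Lambda\tau$. Set $G=G_\tau$. Its Jacobi operator is
\[L=-\Delta+K-\tfrac12\big(R+|\mathrm{II}|^2+H^2\big).\]

\noindent\textbf{Claim 3.} If $\psi>0$ is smooth and $L\psi\leq1$, then $\int_{\p G}\psi\leq\Lambda$.

\vspace{3pt}
Push $\p G$ outward by the normal distance $t\psi$, obtaining a set $G^t$. For small $t$, the region $G^t\setminus G$ is foliated by surfaces with $H\leq\tau+2t$. For $F\subset G^t$ of type $i$, the divergence theorem and \eqref{eq:submod} give
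\[P(G^t)\leq P(F\cup G)+(\tau+2t)|G^t\setminus(F\cup G)|,\qquad P(F\cup G)\leq P(F)+\tau|G\setminus F|.\]
So $G^t$ is $(\tau+2t)$-inner, and $G^t\subset G_{\tau+2t}$ by (a). Apply \eqref{eq:key} with $D'=G_{2y}$ and $D=G_{\tau+2t}$. For small $t$ the set $G^t$ misses $B$, so $\tau|G^t\setminus G|\leq p(\tau+2t)-p(\tau)$. Letting $t\to0$ gives $\tau\int\psi\leq2p'(\tau)$, which proves the claim.

\vspace{6pt}
Applied to multiples of the first eigenfunction of $L$, Claim 3 shows that $L$ is positive definite. So $\psi=L^{-1}1$ is positive, with $\int\psi\leq\Lambda$. Let $\varphi$ be the first eigenfunction of $-\Delta+K$. The Cauchy--Schwarz inequality for $L$ gives
\[\Big(\int\varphi\Big)^2\leq\int\psi\cdot\int\varphi L\varphi\leq\Lambda\big(\lambda(\p G)-1+y^2\big)\int\varphi^2.\]
Hence $\lambda(\p G)\geq\frac12$, and $\p G$ is a sphere. Lemma \ref{lem:cyl}(1) now gives $\lambda(\p G)\geq1+c$ if $\sigma_0$ is small. This proves (1).

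For (2), choose $l\geq0$ with $\sigma/2<2^l\tau\leq\sigma$. By (c) and Claim 1,
\[\cF(E\setminus G)\leq\cF(E\setminus G_{2^l\tau})+\sum_{j<l}\cF(G_{2^{j+1}\tau}\setminus G_{2^j\tau})\leq\Lambda\sigma+\Lambda\sum_{j<l}2^j\tau\leq\Lambda\sigma.\qedhere\]
\end{proof}

\begin{prop}\label{prop:ends}
If a critical sequence exists, then there is one with open sets $C_i$ of type $i$, whose boundaries have zero volume, such that the following holds for $i=1,2,3$ and $C=\bigcup_jC_j$.
\begin{enumerate}[label=(\roman*),nosep]
\item $P(C_i)\to A$, and $R\geq2+c$ on $C_i$.
\item $P(Y)\geq c\min\{|Y|^{2/3},1\}$ for all bounded $Y\subset C_i$.
\item If $0\leq\sigma<\sigma_0$ and $E$ is a sequence of sets of type $i$ with $\limsup P(E)\leq A+\sigma^2$, then $\limsup\cF(E\setminus C)\leq\Lambda\sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
The sets from Lemma \ref{lem:cmc} for different $i$ may overlap, so we treat one end at a time. Suppose the $C_j$ with $j<i$ have been constructed, and that (i)--(iii) hold for them with $C=\bigcup_{j<i}C_j$.

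Take $G$ of type $i$ from Lemma \ref{lem:cmc}, with $y=(\delta(N)+1/k)^{1/2}$. Replace $G$ by the open half-cylinder $C_i$ over $\p G$, and replace each earlier $C_j$ by $C_j\setminus\overline G$. Call the result $(N',g')$.

By (F1), a set $E\subset N'$ of type $j$ yields a set of type $j$ in $N$ with no larger perimeter. This is $E\setminus C_i$ if $j\ne i$, and $(E\setminus C_i)\cup G$ if $j=i$. So no $A_j$ decreases. Conversely $P(C_i)=P(G)\to A$, and \eqref{eq:submod} gives
\[P(E\setminus G)\leq P(E)+P(G)-A_i=P(E)+o(1)\]
for $E\subset N$ of type $j\ne i$. Thus $A_j(N')\to A$ for all $j$, and $P(C_j)\to A$ for $j\leq i$.

Property (ii) passes to subsets, and holds for $C_i$ by Lemma \ref{lem:cyl}. By (F3), the value of $\cF$ on a subset of $N\setminus G$ at most doubles when computed in $N'$. So (iii) follows from the inductive hypothesis for $j<i$, and from Lemma \ref{lem:cmc}(2) for $j=i$.

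Finally, smooth $g'$ by Lemma \ref{lem:glue} with $\tau=2y$. Lengths change by a factor $1+o(1)$. Since $\lambda(\p G)\geq1+c$, the curvature bounds hold with a smaller $c$.
\end{proof}

The second modification produces a Poincar\'e inequality. For $\eps>0$ put
\[Z_\eps=\bigcup_{i=1}^3\big\{u_i\leq\eps,\text{ and }u_j\geq\log2-\eps\text{ for both }j\ne i\big\}.\]
Its complement is bounded for large $k$.

\begin{prop}\label{prop:poincare}
If a critical sequence exists, then there is one with functions $\rho:N\to[0,1]$ such that $\int(1-\rho)|\D u_i|\to0$ for each $i$, and
\[\int_N\rho h^2\leq\int_N|\D h|^2+o(1)\]
for every fixed $\eps>0$ and every uniformly bounded sequence of Lipschitz functions $h$ vanishing on $Z_\eps$.
\end{prop}

\begin{proof}
Start with the sequence from Proposition \ref{prop:ends}.

\vspace{6pt}
\noindent\textit{Step 1: in any critical sequence satisfying (i) and (ii), we have $|C\setminus Z_\eps|\to0$.}

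Fix $i$, and let $w$ be $u_i$, or $T_j-u_j$ with $j\ne i$. By (i) and \eqref{eq:excess}, $\int_{C_i}|\D w|\to0$. By (F4), $\int_{\p^*C_i}w\to0$. Hence
\[\int_0^1P(C_i\cap\{w>t\})\,dt\leq\int_{C_i}|\D w|+\int_{\p^*C_i}w\to0.\]
Applying (ii) at a suitable level $t<\eps/2$ gives $|C_i\cap\{w>\eps/2\}|\to0$, as required.

\vspace{6pt}
\noindent\textit{Step 2: a semilinear equation.} Fix $\sigma\in(0,\sigma_0)$ and $Q\geq1$. Constants $\Lambda_\sigma$ depend only on $\sigma$. Let
\[t_0=\log\Big(1+\frac{\sigma^2}A\Big),\qquad U=\bigcup_i\{u_i<t_0\},\qquad\chi=\min\Big\{1,\Big(\frac3{t_0}\min_iu_i-1\Big)_+\Big\}.\]
By (iii), $\limsup\cF(U\setminus C)\leq\Lambda\sigma$. The function $\chi$ has compact support, equals 1 near $N\setminus U$, and has $\int|\D\chi|^2\leq\Lambda_\sigma$. By Step 1, $\int_C\chi^2\to0$.

Choose smooth $\omega,\kappa:N\to[0,1]$ such that $\omega=1$ on $N\setminus U$, $\omega$ is supported in $\{\chi=1\}$, $\kappa=1$ on $C$, and $|\{\kappa>0\}\setminus C|\to0$. Minimize
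\[\mathcal E(f)=\int_N|\D f|^2+Q\kappa f^2+(1-\sigma)\,\omega\Big(\frac13-f^2+\frac23|f|^3\Big)\]
over $H^1(N)$. The last bracket is nonnegative and vanishes at $f=1$. Since $N\setminus C$ is bounded, a minimizer exists, and by truncation we may take $0\leq f\leq1$. It is smooth and solves
\[-\Delta f+Q\kappa f=(1-\sigma)\,\omega f(1-f).\]
Comparison with $\chi$ gives, for large $k$,
\begin{equation}\label{eq:energy}
\int_N|\D f|^2+Q\int_Cf^2\leq\Lambda_\sigma.
\end{equation}
Moreover, every compactly supported Lipschitz function $h$ satisfies
\begin{equation}\label{eq:barta}
(1-\sigma)\int\omega(1-f)h^2\leq\int|\D h|^2+Q\int\kappa h^2.
\end{equation}
If $f>0$, this follows by testing the equation with $h^2/f$. Otherwise $f\equiv0$, and \eqref{eq:barta} is the second variation of $\mathcal E$.

Put $\eta=(\delta(N)+1/k)^{1/2}$. The function $f$ tends to zero at infinity with its derivatives. Cutting it off very far out, we may assume that it has compact support, that \eqref{eq:energy} and \eqref{eq:barta} still hold, and that $\Delta f\geq-(1-\sigma)f-\eta$.

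\vspace{6pt}
\noindent\textit{Step 3: the conformal change.} Let $\phi=1-\eta f$ and $g'=\phi^4g$. Since $R\geq2-\eta^2$,
\begin{equation}\label{eq:gain}
R_{g'}=\phi^{-4}R+8\eta\phi^{-5}\Delta f\geq R+8\sigma\eta f-\Lambda\eta^2.
\end{equation}
Let $E$ be a $g'$-minimizer of type $i$. In the metric $g$ we have $P(E)\to A$. So (iii) provides bounded sets $B$ with $P(B)+|E\setminus(C\cup B)|\to0$. By (F4) with $w=f^2$, and by \eqref{eq:energy},
\[\int_{\p E}f^2\leq o(1)+2\int_Cf|\D f|\leq o(1)+\Lambda_\sigma Q^{-1/2}.\]
Also $A_i(g)\geq A_i(g')\geq A_i(g)-4\eta\int_{\p E}f$. Hence for large $k$,
\[\delta(N,g')\leq\Lambda_\sigma Q^{-1/4}\eta.\]
So $(N,g')$ is a critical sequence, and it satisfies (i) and (ii) with a smaller $c$.

From now on $u_i$ and $Z_\eps$ refer to $g'$. By \eqref{eq:excess} and \eqref{eq:gain}, $\int f|\D u_i|\leq\Lambda_\sigma Q^{-1/4}$ for large $k$. By (i), \eqref{eq:excess} and \eqref{eq:flat}, $\limsup\int_U|\D u_i|\leq\Lambda\sigma^{2/3}$. Thus $\rho=(1-\eta)^2(1-\sigma)\,\omega(1-f)$ satisfies
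\[\limsup\int(1-\rho)|\D u_i|\leq\Lambda\sigma^{2/3}+\Lambda_\sigma Q^{-1/4}.\]
If $|h|\leq1$ and $h=0$ on $Z_\sigma$, then \eqref{eq:barta} gives, in the metric $g'$,
\[\int\rho h^2\leq\int|\D h|^2+Q\,\big|\{\kappa>0\}\setminus Z_\sigma\big|_g.\]
The last term tends to zero by Step 1. Now let $\sigma\to0$ along a sequence. For each $\sigma$ choose first $Q$ and then $k$ large. The resulting diagonal sequence has the required properties.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{theorem}\label{thm:tripod}
There is no critical sequence of tripods.
\end{theorem}

\begin{proof}
We first describe the Schwarzschild--de Sitter model. The function $W$ is positive on $(0,\log2)$ and has simple zeros at both endpoints. Define
\[x(t)=\int_0^t\sqrt{Ae^s/W(s)}\,ds,\qquad X=x(\log2),\qquad b(x(t))=Ae^t.\]
Thus $b$ increases strictly from $A$ to $2A$ on $[0,X]$. Put $r=\sqrt b$ and $n=r'$. Then
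\[n^2=\frac W4=4\pi-\frac{r^2}3-\frac{m(A)}{4r},\qquad n'=\frac{m(A)}{8r^2}-\frac r3.\]
So $n$ is smooth on $[0,X]$, positive inside and zero at the endpoints. Its derivative is strictly decreasing, with $n'(0)>0>n'(X)$. Furthermore
\begin{equation}\label{eq:ode}
(bn')'=-bn,\qquad\text{and so}\qquad\int_0^Xb\,n'^2=\int_0^Xb\,n^2.
\end{equation}

Suppose a critical sequence exists, and take the one from Proposition \ref{prop:poincare}. Choose positive $\eps_k\to0$ bounding the errors in \eqref{eq:levels}. Define $x_i:N\to[0,X]$ by
\[x_i=\alpha_i\int_0^{u_i}\sqrt{\frac{Ae^s}{W(s)+\eps_k}}\,ds,\]
where $\alpha_i\to1$ is chosen so that $x_i=X$ where $u_i=T_i$. Write $p_i=|\D x_i|$ and $n_i=n(x_i)$. By \eqref{eq:levels}, uniformly for almost all $x\in(0,X)$,
\begin{equation}\label{eq:xlevels}
|\{x_i=x\}|=b(x)+o(1),\qquad\int_{\{x_i=x\}}p_i^2\leq b(x)+o(1).
\end{equation}
In particular $\int(p_i+p_i^3)\leq\Lambda$. Since $W^{-1/2}$ is integrable, the coarea formula also gives $\int(1-\rho)p_i\to0$. Define
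\[\theta=\min\{1,\,2(p_1+p_2+p_3)\},\qquad q(h,\tilde h)=\int_N\D h\cdot\D\tilde h-\theta h\tilde h.\]
Then $\int\theta\leq\Lambda$ and $\int(1-\rho)\theta\to0$.

Call $h$ \textit{admissible} if $h=\Phi(x_1,x_2,x_3)$, where $\Phi$ is a fixed Lipschitz function on $[0,X]^3$ vanishing at $(0,X,X)$, $(X,0,X)$ and $(X,X,0)$. For instance, each $n_i$ is admissible. From now on constants may depend on the fixed test functions. For admissible $h$ and $\eps>0$, the function $(|h|-\eps)_+$ vanishes on some $Z_{\eps'}$ for all large $k$. Apply Proposition \ref{prop:poincare} to it, use $\theta\leq\rho+(1-\rho)\theta$, and let $\eps\to0$. This gives
\begin{equation}\label{eq:q}
\liminf q(h,h)\geq0\qquad\text{for every admissible }h.
\end{equation}

\noindent\textbf{Claim 1.} Let $D_i=\{p_i>\frac12\}$. Then $p_i-1_{D_i}\to0$ in $L^1$ and $L^2$, and $\int_{N\setminus D_i}\theta n_i^2\to0$. Moreover $q(n_i,h)\to0$ for every admissible $h$.

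\vspace{3pt}
Drop the index $i$, and evaluate $n,n'$ at $x_i$. We have $\theta=2p-p^2+e$ with $e\geq0$, and $p^2=\frac12(p+p^3)-\frac12p(p-1)^2$. Therefore
\[q(n,n)+\frac12\int(n'^2+n^2)\,p(p-1)^2+\int en^2=\int(n'^2+n^2)\frac{p+p^3}2-2\int n^2p.\]
By the coarea formula, \eqref{eq:xlevels} and \eqref{eq:ode}, the right side is at most $o(1)$. By \eqref{eq:q}, each of the three terms on the left tends to zero. Since $n'^2+n^2\geq c$ and $|D_i|\leq\Lambda$, this gives the first two assertions. The last follows by applying \eqref{eq:q} to $n_i+th$ and letting $t\to0^\pm$.

\vspace{6pt}
\noindent\textbf{Claim 2.} For every admissible $h$ we have $\int b(x_i)^{-1}\D x_i\cdot\D h\to0$.

\vspace{3pt}
Splitting $h$ into its positive and negative parts, we may assume $h\geq0$. For a fixed Lipschitz function $\zeta$ on $[0,X]$ put
\[I(\zeta)=\int_N b(x_i)^{-1}\,\D x_i\cdot\D\big(\zeta(x_i)h\big).\]
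Suppose first that $\zeta(0)=\zeta(X)=0$, so that $|\zeta|\leq\Lambda n$. Let $\xi=\zeta(x_i)h$. Since $\sum p_j\leq\theta(1+\sum p_j)$, Claim 1 gives
\[\int_{N\setminus D_i}|\D\xi|\leq\Lambda\int_{N\setminus D_i}p_i+\Lambda\Big(\int_{N\setminus D_i}\theta n_i^2\Big)^{1/2}\Big(\int_N\theta\big(1+\textstyle\sum p_j\big)^2\Big)^{1/2}\to0.\]
On $D_i$, the fields $e^{-u_i}\D u_i/|\D u_i|$ and $A\,b(x_i)^{-1}\D x_i$ differ by $o(1)$ in $L^2$. Hence Lemma \ref{lem:flow}(3) gives $I(\zeta)\to0$.

It follows that every subsequence has a further subsequence along which
\[I(\zeta)\to\beta_1\zeta(X)-\beta_0\zeta(0)\qquad\text{for all }\zeta,\]
with constants $\beta_0,\beta_1$. Take $\zeta$ nondecreasing, supported in $[X-\eps,X]$, with $\zeta(X)=1$. The term of $I(\zeta)$ containing $\zeta'$ is nonnegative. The other term has absolute value at most $\Lambda\sqrt\eps$, by \eqref{eq:xlevels}. So $\beta_1\geq0$, and in the same way $\beta_0\geq0$. On the other hand, \eqref{eq:ode} and Claim 1 give
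\[I(bn')=q(n_i,h)+\int(\theta-p_i^2)\,n_ih\to0,\]
where we used that $\theta=1$ on $D_i$. As $n'(0)>0>n'(X)$, this forces $\beta_0=\beta_1=0$. Thus $I(1)\to0$, which is the claim.

\vspace{6pt}
\noindent\textbf{Claim 3.} Let $V(x)=\int_x^Xb^{-1}\big/\int_0^Xb^{-1}$. The following tend to zero in $L^2(D_1)$:
\begin{equation}\label{eq:three}
\sum_i\frac{\D x_i}{b(x_i)},\qquad1-\sum_iV(x_i),\qquad n_i\D n_j-n_j\D n_i.
\end{equation}

The function $h=1-\sum V(x_i)$ is admissible, and $\D h$ is a constant multiple of the first expression. So Claim 2 gives $\int|\D h|^2\to0$. Then \eqref{eq:q} gives $\int\theta h^2\to0$. Next, $\tilde h=(n_i^2+n_j^2)^{1/2}$ is admissible and bounded, and
\[q(\tilde h,\tilde h)=q(n_i,n_i)+q(n_j,n_j)-\int_{\{\tilde h>0\}}\frac{|n_i\D n_j-n_j\D n_i|^2}{\tilde h^2}.\]
By Claim 1 and \eqref{eq:q}, the last integral tends to zero. This proves the claim.

\vspace{6pt}
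We now reach a contradiction at a single point. Let $\mathcal S\subset[0,X]$ consist of $0$, $X$, the zero of $n'$, and $V^{-1}(\frac12)$. By \eqref{eq:xlevels}, the part of $D_i$ where $x_i$ is within $\eps$ of $\mathcal S$ has volume at most $\Lambda\eps$. Also $|D_1|\to\int_0^Xb>0$. Fix $\eps$ small. By Claims 1 and 3, we can choose points $z_k\in D_1$ outside these three parts at which the quantities \eqref{eq:three}, $p_i-1_{D_i}$ and $1_{N\setminus D_i}\,n_i$ all tend to zero.

Pass to a subsequence so that $\mathcal I=\{i:z_k\in D_i\}$ is constant, $x_i(z_k)\to\bar x_i$, and $\D x_i(z_k)\to v_i\in\mathbb R^3$ in orthonormal frames. Then $1\in\mathcal I$, and
\[|v_i|=1,\ \ \bar x_i\notin\mathcal S\quad(i\in\mathcal I),\qquad\qquad v_i=0,\ \ \bar x_i\in\{0,X\}\quad(i\notin\mathcal I).\]
The third expression in \eqref{eq:three} shows that $v_i=\pm v_j$ for $i,j\in\mathcal I$. The first then gives
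\[\sum_{i\in\mathcal I}\pm\frac1{b(\bar x_i)}=0,\qquad\text{where}\quad\frac1{2A}<\frac1{b(\bar x_i)}<\frac1A.\]
This is impossible with one term. It is also impossible with three, because any two of the numbers add up to more than the third. So $\mathcal I=\{1,j\}$ and $\bar x_1=\bar x_j$. The remaining index has $V\in\{0,1\}$, so the second expression in \eqref{eq:three} gives $V(\bar x_1)\in\{\frac12,0\}$. This contradicts $\bar x_1\notin\mathcal S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose the theorem fails. By \eqref{eq:Xu} and scaling, there is a sequence of manifolds $(M,g)$ as in the statement with $\min R=2$ and $S:=\sys\pi_2(M,g)\to A$. We construct a critical sequence of tripods from their universal covers $\tM$.

We use the following facts from \cite[\S2--3]{Xu}. Each $\tM$ satisfies a Euclidean isoperimetric inequality, with a constant depending on $(M,g)$. It contains an embedded minimal sphere $\Sigma$ of area $S$ with two unbounded sides. There is a proper weak IMCF from $\Sigma$ into one side, with $|\Sigma_t|=Se^t$. The region behind $\Sigma_t$ is connected, and its complement has no bounded component. If $\chi(\Sigma_s)\leq2$ for $s<t$, then Geroch monotonicity gives $m(Se^t)\geq m(S)$.

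\vspace{6pt}
\noindent\textbf{Claim.} Let $E\subset\tM$ have compact $C^1$ boundary, with $E$ and $\tM\setminus E$ unbounded. Among the sets that differ from $E$ by a bounded set, there is one of least perimeter. Its boundary is a nonempty union of stable minimal spheres, each of area at least $S$.

\vspace{3pt}
Along a minimizing sequence $E'$, the isoperimetric inequality bounds $|E'\triangle E|$. So a local limit $O$ has $|O\triangle E|<\infty$. Cutting along large distance spheres shows that allowing differences of finite volume does not lower the infimum. Thus $O$ minimizes perimeter and is smooth. Since $\tM$ has bounded geometry, $\p O$ is compact and $O\triangle E$ is bounded.

Each component of $\p O$ is stable, hence a sphere. Both of its sides are unbounded, since otherwise it could be deleted. It is therefore nonzero in $H_2(\tM)=\pi_2(\tM)$, and has area at least $S$. This proves the claim.

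\vspace{6pt}
Fix a small $\eps>0$. For large $k$ we have $m((2+\eps)S)<m(S)$. So some $\Sigma_t$ of area at most $(2+\eps)S$ is disconnected. By the claim, each of its components has area at least $S$. Hence there are exactly two, each of area at most $(1+\eps)S$. Together with $\Sigma$, they cut off three disjoint unbounded domains whose union has bounded complement.

Let $O_1,O_2,O_3$ be the corresponding minimizers from the claim. Each is bounded by one sphere, with area in $[S,(1+\eps)S]$. By \eqref{eq:submod}, $O_i\setminus O_j$ is again a minimizer for $j\ne i$, so we may take the $O_i$ disjoint. If two of their boundaries touched, they would coincide by the maximum principle, leaving no room for the third set. So $\Omega=\tM\setminus\bigcup O_i$ is a compact manifold bounded by three stable minimal spheres. These have $\lambda\geq1$, and $\Omega$ is simply connected by van Kampen's theorem.

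Attach the three half-cylinders to $\Omega$. By (F1) and the minimality of $O_i$, the resulting space has $A_i=|\p O_i|$. Lemma \ref{lem:glue} with $\tau=\eps$ then gives a tripod with $\delta(N)\leq\Lambda\eps$ for large $k$. Since $\eps$ is arbitrary, this contradicts Theorem \ref{thm:tripod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume $\min R=2$. For each small $\eps>0$, the doubling construction in the proof of \cite[Theorem 1.2]{Xu} gives a metric on $\#^{\ell-1}(S^2\times S^1)$ with $R\geq2-\eps$ and $\sys\pi_2\geq(1-\eps)a_0$. Theorem \ref{thm:main} gives the first assertion.

Let $\ell\geq4$. Attach half-cylinders to all the boundary spheres and smooth as in Lemma \ref{lem:glue}. Here $\Omega$ is fixed and its boundary is minimal, so we may let $\tau\to0$ and need no uniform estimates. By (F1) and the hypothesis, a surface separating $j$ ends from the others has area at least $\min\{j,\ell-j\}\,a_0-o(1)$ as $\tau\to0$.

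Run the flow from a minimizer for the end with the smallest boundary sphere. If $\Sigma_t$ is disconnected, its components divide the other $\ell-1$ ends into groups. Either there are at least three groups, or some group has $j$ ends with $2\leq j\leq\ell-2$. In both cases $|\Sigma_t|\geq3a_0-o(1)$. So the proof of Lemma \ref{lem:flow} applies up to this area, and letting $\tau\to0$ gives $m(3a_0)\geq m(a_0)$. This is equivalent to $2a_0\leq24\pi/(4+\sqrt3)$.
\end{proof}

\end{document}
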